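\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\inter}{int}

\title{Softening monohedral tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A solid in $\R^3$ is \emph{soft} if it has no corners, that is, if its boundary contains a smooth curve through each of its points. Polyhedral tilings can be made soft by bending their edges, but congruent cells usually become incongruent in the process. In 2024, Domokos, Goriely, G.~Horv\'ath and Reg\H{o}s raised the problem of deciding when congruence can be kept. We solve this problem for orientation-preserving congruences, with no periodicity or symmetry assumption: edge bending can keep a given system of congruences if and only if the nodes admit axes, and the edge ends a two-coloring, that satisfy finitely many explicit conditions. The proof adapts the simultaneous bending method of Ambrus and Dancs\'o, with a shear along helices in place of their shear along an axis. We also determine when a polyhedral tiling can be softened, by any deformation that fixes its nodes, without losing a given crystallographic group of symmetries. The only obstruction is a corner enclosed by three independent mirrors.
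\end{abstract}

\maketitle

\section{Overview}\label{sec:overview}

Which solids fill space with congruent copies of themselves? The question is as old as Aristotle's mistaken claim that the regular tetrahedron does. Such a solid is called a \emph{monotile}, and the tiling it forms is \emph{monohedral}. The classical examples are polyhedra. In 2024, Domokos, Goriely, G.~Horv\'ath and Reg\H{o}s~\cite{DGHR24} drew attention to space-filling shapes that have no corners at all. They named these \emph{soft cells}, and observed similar forms in the chambers of seashells.

Their way of producing soft cells is \emph{edge bending}. One starts with a tiling by convex polyhedra, selects a line through each node, and curves the edges until they all arrive at the node tangentially to this line. A cell loses its corner as soon as two of its edges arrive from opposite sides. Ambrus and Dancs\'o~\cite{AD26} recently proved that this can be done for every polyhedral tiling. They color the edges at a node with two colors so that every cell sees both, and then bend all the edges at once, by a shear that pushes one color up along the axis and the other color down.

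This procedure treats the nodes independently of each other. Starting from a single tile, it may therefore return infinitely many different shapes. Among the open questions of~\cite{DGHR24}, the authors ask when edge bending can keep a tiling monohedral. They point out that it can for lattice tilings, that this condition is not necessary, and that necessary conditions seem difficult to find. Soft monotiles have since been studied one tiling at a time. Besides the examples of~\cite{DGHR24}, there are symmetric soft versions of the truncated octahedron~\cite{DGHR25}, a softened cube in~\cite{AD26}, and the $26$ soft cubes of Kocsis~\cite{Kocsis26}; see also~\cite{Domokos26} for soft tilings built from smooth interfaces. We are not aware of an earlier general criterion.

The purpose of this paper is to give one. The main difficulty is that a congruence between two cells need not be a symmetry of the tiling. The same face of the tile may then occur in several different surroundings, and it has to be bent in the same way in all of them. An edge that is pushed up pushes the faces above it, the copies of these faces push further faces at other nodes, and so on. If this chain reaction reaches an edge that should go down, the construction fails. We prevent this by pushing along helices of a generic pitch, and we prove that the chain reaction then stops after finitely many steps.

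The same method applies when the smooth curve through a former corner is allowed to run inside a face. Far fewer obstructions remain in that case, and for softenings that keep a crystallographic group of symmetries we determine all of them.

\section{Terminology and results}\label{sec:results}

Throughout, $\M$ is a \emph{polyhedral tiling}: a face-to-face tiling of $\R^3$ by convex polyhedra, called \emph{cells}, whose inradii and circumradii lie between two positive constants. The vertices of the cells are the \emph{nodes}. A \emph{smooth curve} is a simple arc with a regular $C^2$ parametrization. A topological ball is \emph{soft} if each of its boundary points is an inner point of a smooth curve lying on the boundary. We write $S^2$ for the unit sphere and $\hat g$ for the linear part of an isometry $g$.

\begin{definition}\label{def:softening}
A \emph{softening} of $\M$ is a homeomorphism $\Phi$ of $\R^3$ that fixes the nodes, takes edges to smooth curves and relative interiors of faces to smooth surfaces, and makes $\Phi(C)$ soft for every cell $C$. It is an \emph{edge bending} if, at every node $V$, the half-tangents of all the bent edges lie on one line, and every cell at $V$ has two edges whose images form a smooth curve through $V$.
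\end{definition}

The softenings that we construct are $C^\infty$ diffeomorphisms away from the nodes, and they are the identity outside arbitrarily small balls about the nodes. In particular, our edge bendings are local in the sense of~\cite[Definitions 9 and 10]{AD26}. Our negative results do not assume locality.

\begin{theorem}[Ambrus and Dancs\'o~\cite{AD26}]\label{thm:AD}
Every polyhedral tiling admits an edge bending.
\end{theorem}

Next, we specify the congruences that are to be kept.

\begin{definition}\label{def:system}
A \emph{congruence system} $\G$ is a set of triples $(C,g,C')$, where $C,C'$ are cells and $g$ is an isometry with $gC=C'$. We require that $\G$ contain all identities, be closed under inverses and composition, and divide the cells into finitely many classes. It is \emph{transitive} if there is only one class, and \emph{direct} if all its isometries preserve orientation.

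A softening $\Phi$ \emph{respects} $\G$ if $g\Phi(F)=\Phi(gF)$ whenever $(C,g,C')\in\G$ and $F$ is $C$ itself, a face of $C$, or an edge of $C$. It is \emph{monohedral} if it respects a transitive system.
\end{definition}

Thus, a softening is monohedral precisely when any two softened cells are related by an isometry that takes nodes to nodes, edges to edges and faces to faces. Indeed, such an isometry also relates the original polyhedra, which are the convex hulls of their nodes. A group $G$ of symmetries of $\M$ with finitely many orbits of cells gives the system $\G_G=\{(C,g,gC): C\in\M,\ g\in G\}$. The tiling is \emph{isohedral} if some $\G_G$ is transitive.

\begin{problem}[{\cite[Open questions]{DGHR24}}]\label{problem}
Find necessary and sufficient conditions for a monohedral polyhedral tiling to admit a monohedral edge bending.
\end{problem}

In the plane, it is classical to deform a tile by changing all equivalent sides in the same way, subject to their self-equivalences~\cite{GS87}. We need similar bookkeeping for the directions at a node.

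The \emph{link} $L_V\subset S^2$ of a node $V$ consists of the unit vectors that point from $V$ along the faces containing $V$. It is a graph whose arcs come from faces and whose vertices come from edges. The faces of a cell $C$ at $V$ give a cycle $L_V(C)\subset L_V$. A \emph{ray} is a pair $(V,x)$ with $x\in L_V$. It is an \emph{edge ray} if $x$ is a vertex of $L_V$.

\begin{definition}\label{def:holonomy}
A triple $(C,g,C')\in\G$ \emph{moves} each vertex $V$ of $C$ to $gV$, and each ray $(V,x)$ with $x\in L_V(C)$ to $(gV,\hat gx)$. A \emph{route} is a finite sequence of consecutive moves, and its \emph{linear part} is the product of the corresponding maps $\hat g$. Nodes or rays that are joined by a route belong to the same \emph{class}.

The \emph{holonomy group} $H_V$ consists of the linear parts of the routes from the node $V$ to itself. A ray is \emph{pinned} if some route from this ray to itself has a nontrivial linear part.
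\end{definition}

For the system $\G_G$, the group $H_V$ is the finite stabilizer of $V$ in $G$. In general, $H_V$ may be infinite, and it need not preserve $L_V$.

Our main result solves Problem~\ref{problem} for direct congruences.

\begin{theorem}\label{thm:edge}
Let $\G$ be a direct congruence system. There is an edge bending that respects $\G$ if and only if one can assign a unit vector $u(V,x)$ to every edge ray so that
\begin{enumerate}
\item[(i)] $u(gV,\hat gx)=\hat g\,u(V,x)$ for every move;
\item[(ii)] $u(V,x)=x$ whenever $(V,x)$ is pinned;
\item[(iii)] at every node $V$, the assigned vectors take two opposite values, and both values occur on the edges of every cell at $V$.
\end{enumerate}
Moreover, every such assignment is the family of half-tangent directions of an edge bending that respects $\G$.
\end{theorem}

Condition (iii) is the two-coloring of~\cite{AD26}. The criterion is a finite one. By (i), $u$ is determined by its values on one cell from each class, and these are subject to finitely many linear equations, since there are only finitely many types of nodes (Lemma~\ref{lemma:finite}). For each of the finitely many two-colorings of the edge rays of these cells, what remains is a linear system with one unknown vector for each class of nodes. If the tile has no rotational symmetry, then there is at most one direct transitive system to examine.

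The criterion can fail in several ways, as Section~\ref{sec:examples} shows. Most of these failures disappear if we do not insist on edge bending.

\begin{theorem}\label{thm:face}
Let $\G$ be a direct congruence system none of whose holonomy groups is dense in $SO(3)$. Then there is a softening that respects $\G$.
\end{theorem}

Finally, for symmetry groups we give a complete answer, with orientation-reversing symmetries allowed. A \emph{mirror} of $G$ is the plane of a reflection in $G$.

\begin{theorem}\label{thm:mirror}
Let $G$ be a group of symmetries of $\M$ with finitely many orbits of cells. There is a softening that respects $\G_G$ if and only if no cell $C$ has a vertex lying on three mirrors that have linearly independent normals and are disjoint from $\inter C$.
\end{theorem}

In particular, if a group without reflections is transitive on the cells, then the tile can be turned into a soft monotile. This applies, for instance, to Engel's space-filling polyhedra with $38$ faces~\cite{Engel81}, whose group $I4_132$ preserves orientation.

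\section{Half-tangents can be prescribed}\label{sec:prescribe}

In this section, $\G$ is a fixed congruence system. Two nodes $V,V'$ have the same \emph{type} if there is an isometry $g$ such that $gV=V'$ and $(C,g,gC)\in\G$ for all cells $C$ at $V$. Such an isometry acts on every ray at $V$ as a move.

\begin{lemma}\label{lemma:finite}
There are finitely many types of nodes. Each class of rays has finitely many members at each node. If $\G$ is direct and $(V,x)$ is pinned, then $x$ is a vertex of $L_V$ or the midpoint of an arc.
\end{lemma}

\begin{proof}
Fix a representative of each class of cells. For every cell $C$, choose $(P,g_C,C)\in\G$, where $P$ is its representative. If $C$ and $C'$ share a face, then $g_C^{-1}g_{C'}$ maps a face of a representative onto a face of a representative, so it has finitely many possible values. The cells $C_1,\dots,C_m$ at a node $V$ are bounded in number and connected through faces. Hence there are finitely many possibilities for the list consisting of their representatives, the maps $g_{C_1}^{-1}g_{C_i}$ and the point $g_{C_1}^{-1}V$. Nodes with the same list have the same type.

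A move takes arcs isometrically onto arcs. So it preserves the distance from $x$ to the nearer end of its arc, which gives the second claim. If $x$ is an inner point of an arc other than its midpoint, then the linear part of a route from $(V,x)$ to itself fixes this arc pointwise. A rotation with this property is the identity.
\end{proof}

Let $Y$ be a union of finitely many classes of rays. By Lemma~\ref{lemma:finite}, for all sufficiently small $\eta>0$, the spherical caps of radius $\eta$ about the members of $Y$ are pairwise disjoint at each node, and each of them meets only those arcs of the link that contain its center. We call these \emph{small caps}. They have the following property:
\begin{equation}\label{eq:caps}
\text{a move that applies to a ray in a small cap also applies to its center.}
\end{equation}

We will deform the tiling on concentric spheres about the nodes, following the general scheme described in~\cite[Remark 3]{AD26}.

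\begin{definition}\label{def:bending}
A \emph{collapse} is a family $f_r$, $0<r\le1$, of diffeomorphisms of $S^2$ that is $C^\infty$ in $(r,x)$ and equals the identity for $r$ near $1$, with the following property. For each $x$, the map $r\mapsto f_r(x)$ extends to a $C^\infty$ map on $[0,1]$ whose derivatives all vanish at $0$. Its value at $0$ is denoted by $f_0(x)$.

A family of collapses, or of isotopies, $f^V_r$ indexed by nodes is \emph{coherent} if
\[
f^{gV}_r(\hat gx)=\hat g\,f^V_r(x)
\]
for every $r$ and every move of a ray $(V,x)$.
\end{definition}

Coherence is required on the links only, and not on the whole sphere. Our collapses will consist of finitely many isotopies performed one after another, each reparametrized to be stationary at its ends, followed by a flow. The flow runs for time $1/r$ when $r$ is small. After a coherent isotopy, the links are still graphs with smooth arcs, and the moves act on them by the same linear maps. We keep the notation $L_V$ for these new links. The finiteness statements of Lemma~\ref{lemma:finite} and property~\eqref{eq:caps} remain valid.

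\begin{lemma}\label{lemma:cone}
Suppose that the collapses $f^V_r$ are coherent, and that for every cell $C$ and each of its vertices $V$ there are $x,x'\in L_V(C)$ with $f^V_0(x')=-f^V_0(x)$. Then there is a softening that respects $\G$. It bends each ray $(V,x)$ into a curve with half-tangent direction $f^V_0(x)$, and any two of these curves with opposite half-tangents at $V$ join smoothly.
\end{lemma}

\begin{proof}
Choose $\rho>0$ so small that the closed balls of radius $\rho$ about the nodes are disjoint, and that in each of them the tiling is a cone with apex at the node. Put
\[
\Phi(V+\rho rx)=V+\rho r f^V_r(x)\qquad(0<r\le1,\ x\in S^2),
\]
and let $\Phi$ fix all other points. Since $\Phi$ preserves the distance from $V$ in the ball about $V$, it is a homeomorphism. Away from the nodes it is a diffeomorphism.

The curve $r\mapsto rf^V_r(x)$ is regular, and it differs from $r\mapsto rf_0^V(x)$ by a function that vanishes to infinite order at $0$. This proves the statements about half-tangents and joins. Hence $\bd\Phi(C)$ contains a smooth curve through each vertex of $C$. Every other point of $\bd C$ is an inner point of a segment in $\bd C$ that avoids the nodes, and $\Phi$ takes this segment to a smooth curve. So $\Phi(C)$ is soft.

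If $(C,g,C')\in\G$, then coherence gives $g\circ\Phi=\Phi\circ g$ on $\bd C$. This settles the faces and the edges. The topological balls $g\Phi(C)$ and $\Phi(C')$ have the same boundary, so they are equal as well.
\end{proof}

The next two lemmas are simple applications of the standard technique of extending the motion of a point to an isotopy.

\begin{lemma}\label{lemma:nudge}
Let $X$ be a union of finitely many classes of rays, and choose one ray from each class of $X$ that is not pinned. There is a coherent family of isotopies that takes the chosen rays to arbitrarily prescribed, sufficiently close positions, and fixes the pinned rays of $X$.
\end{lemma}

\begin{proof}
Take small caps about $X$. In the cap about a chosen ray, take a compactly supported vector field whose flow carries the center to the prescribed position in unit time. Transport this field to the other rays of the class by the linear parts of routes. The result does not depend on the route, because the ray is not pinned. By~\eqref{eq:caps}, the flows are coherent.
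\end{proof}

\begin{lemma}\label{lemma:group}
Let $H\subset O(3)$ be a finite group, and let $S^\circ\subset S^2$ be the set of points with trivial stabilizer. Let $x_1,\dots,x_k\in S^\circ$ lie in distinct orbits, and let $p_i$ belong to the closure of the component of $S^\circ$ that contains $x_i$. Then there is a collapse $f_r$ that commutes with $H$ and satisfies $f_0(x_i)=p_i$ for every $i$.
\end{lemma}

\begin{proof}
Take disjoint open caps of equal radius about the points of $\bigcup_iHp_i$. We carry the points $x_i$ into the caps about their targets, one at a time. For $x_i$, choose a smooth path in $S^\circ$ that avoids the current orbits of the other points; this is possible because finitely many points do not disconnect a surface. Choose a time-dependent vector field that follows this path and is supported in a disc about the moving point. If the disc is small enough, its images under $H$ are pairwise disjoint and avoid the other orbits. The sum of the images of the field then generates an isotopy that commutes with $H$, carries $x_i$ along the path, and fixes the other points.

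Finally, take a smooth field that vanishes outside the caps and has the same form $-a(\vartheta)\,\bd/\bd\vartheta$ in all of them. Here $\vartheta$ is the distance from the center, $a$ is positive on the punctured cap, and $a(\vartheta)=\vartheta$ near $0$. Run its flow for time $1/r$. Every point is either fixed or approaches a center along a great circle, at distance $ce^{-1/r}$ for small $r$. So we obtain a collapse.
\end{proof}

We now come to the main step. An \emph{axis field} on a class of nodes is a family of lines $t_V$ through the origin such that $t_{gV}=\hat g\,t_V$ for every move.

\begin{lemma}[Helical shear]\label{lemma:helix}
Let $\G$ be direct, and let $(t_V)$ be an axis field on a class of nodes. Let $X$ be a union of finitely many classes of rays at these nodes. Suppose that the unit vectors $u(V,x)\in t_V$, for $(V,x)\in X$, satisfy conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:edge}. Then a coherent family of isotopies takes each $(V,x)\in X$ into the open hemisphere centered at $u(V,x)$.
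\end{lemma}

\begin{proof}
A ray with $x=-u(V,x)$ is not pinned. By Lemma~\ref{lemma:nudge}, we may therefore assume that $X$ contains no such ray. The isotopies below fix the two poles $t_V\cap S^2$, so the rays with $x=u(V,x)$ need no further attention.

\smallskip
\emph{Coordinates.} At each node, fix a reference direction orthogonal to $t_V$. If $z$ is one of the two unit vectors of $t_V$, describe a point $x\in S^2\setminus\{\pm z\}$ by its height $y=\langle x,z\rangle$ and its azimuth $\alpha$, measured counterclockwise about $z$. A \emph{state} is a triple $(V,z,x)$ with $x\in L_V\setminus\{\pm z\}$. A move takes it to $(gV,\hat gz,\hat gx)$. Since $\hat g$ is a rotation, the move has the form $(\alpha,y)\mapsto(\alpha+a,y)$. On the other hand, the \emph{reversal} $z\mapsto-z$ changes $(\alpha,y)$ to $(-\alpha,-y)$.

Call a state with $(V,x)\in X$ \emph{positive} if $u(V,x)=z$, and \emph{negative} if $u(V,x)=-z$. Moves preserve these signs, and reversal exchanges them. Signed states have only finitely many heights. Choose $b<1$ so that all of them satisfy $|y|<b$, and let $B$ denote the band $|y|\le b$.

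For a real number $s$, put
\[
\lambda=\alpha-sy\pmod{2\pi},\qquad \xi=s\,\frac{\bd}{\bd\alpha}+\frac{\bd}{\bd y}.
\]
The level curves of $\lambda$ will be called \emph{helices}. The field $\xi$ points upwards along them. Both moves and reversal take helices to helices. Let $A\subset\R$ be the countable group generated by $2\pi$, the shifts $a$ of all moves, and the azimuths of all signed states. We choose $s$ so that
\begin{enumerate}
\item[(a)] $s(y-y')\notin A$ whenever $y\ne y'$ are heights of signed states;
\item[(b)] on every arc of every link, the points of tangency with $\xi$ are isolated in $S^2\setminus t_V$.
\end{enumerate}
Condition (a) excludes countably many values. Condition (b) holds if $s$ is a regular value of the slope $d\alpha/dy$ on the part of each arc where $dy\ne0$. By Sard's theorem, this is the case for almost every $s$. By (b), Rolle's theorem and compactness, every helix meets $L_V\cap B$ in a finite set.

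\smallskip
\emph{The states that have to be pushed.} To \emph{climb} from a state $(V,z,x)$ in $B$ means to replace $x$ by a higher point of $L_V\cap B$ on the same helix. Let $U$ be the set of states that can be reached from positive states by moves and climbs.

We claim that $U$ contains no negative state. Neither a move nor a climb changes $\lambda$ modulo $A$, and a signed state of height $y$ has $\lambda\equiv-sy$ modulo $A$. By (a), a sequence leading from a positive to a negative state must therefore end at the height where it began. So it contains no climb. But moves do not change the sign, which proves the claim.

Next, we claim that $U$ is the union of finitely many classes under moves. There are finitely many classes of positive states. From each class one can climb to only finitely many others, by Lemma~\ref{lemma:finite} and because helices meet $L_V\cap B$ in finite sets. If the claim fails, K\H{o}nig's lemma gives an infinite sequence of climbs, from $x_n$ to $x_n'$, such that a route leads from $x_n'$ to $x_{n+1}$. (We omit the nodes and their orientations from the notation.) The heights increase and are bounded, so the lengths of the climbs tend to zero.

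Call a point of $L_V\cap B$ \emph{special} if it is a vertex of the link or a point of tangency with $\xi$. The special points form finitely many classes of rays; take small caps about them that avoid the poles. Any other point of $L_V\cap B$ has a neighborhood in which the link meets each helix at most once. There are finitely many types of nodes, so compactness shows that for large $n$, both $x_n$ and $x_n'$ lie in the cap about a special point $q_n$. By~\eqref{eq:caps}, the route from $x_n'$ to $x_{n+1}$ takes $q_n$ to $q_{n+1}$. Consequently,
\[
\lambda(x_{n+1})-\lambda(q_{n+1})=\lambda(x_n')-\lambda(q_n)=\lambda(x_n)-\lambda(q_n).
\]
Up to type, the points $x_n$ thus lie on finitely many helices in finitely many links. They can then have only finitely many heights. This contradiction proves the second claim.

\smallskip
\emph{The shear.} Let $R(V,z)\subset S^2$ be the union of the helix segments that start at the states $(V,z,x)\in U$ and end at height $b$. By the second claim, it consists of finitely many maximal segments, which lie on distinct helices. Since $U$ is closed under climbing, $R(V,z)$ meets $L_V$ exactly in the points $x$ with $(V,z,x)\in U$.

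The sets $R(V,z)$ and $R(V,-z)$ are disjoint. Otherwise, there would be states $(V,z,x)$ and $(V,-z,x')$ in $U$ on a common helix, with $\langle x,z\rangle\le\langle x',z\rangle$. Then $(V,z,x')\in U$. Take a sequence leading from a positive state to $(V,-z,x')$, apply reversal to all its terms, and read it backwards. It becomes a sequence of moves and climbs from $(V,z,x')$ to a negative state, contrary to the first claim.

Fix nonnegative $C^\infty$ functions $\psi,\chi,\beta$ on $\R$ as follows. The function $\psi$ is supported in $[-1,1]$, and $\psi(0)=1$. The function $\chi$ vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. The function $\beta$ is positive exactly on $(-b,b)$. To a maximal segment of $R(V,z)$ that lies on the helix $\lambda=\lambda_0$ and starts at height $y_0$, assign the vector field
\begin{equation}\label{eq:field}
\psi\Bigl(\frac{\lambda-\lambda_0}{\delta}\Bigr)\,
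\chi\Bigl(\frac{y-y_0}{\eps}\Bigr)\,\beta(y)\,\xi ,
\end{equation}
where $\lambda-\lambda_0$ is taken in $(-\pi,\pi]$. At the node $V$, add up these fields over both choices of $z$.

The constants are chosen in the following order. As there are finitely many types, the same constants serve all nodes. First, $\eps$ is so small that the segments, when extended downwards by height $2\eps$ within $B$, remain pairwise disjoint and meet no further point of the link. Second, we take small caps of radius less than $\eps$ about the rays that occur in $U$. Third, $\delta$ is so small that the supports of the fields~\eqref{eq:field} at each node are disjoint, and that each support meets the link only in the caps centered on its own segment.

We check that the flows are coherent for positive times. Suppose that the field does not vanish at $x\in L_V$. Then $x$ lies in the cap about a point $q$ of the corresponding segment, with $(V,z,q)\in U$, and its height exceeds $y_0-\eps$. The factor $\chi$ equals $1$ along the entire forward trajectory of $x$. So this is also a trajectory of the field
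\[
\psi\Bigl(\frac{\lambda-\lambda(q)}{\delta}\Bigr)\,\beta(y)\,\xi ,
\]
which no longer depends on where the segment starts. By~\eqref{eq:caps}, a move that applies to $x$ takes $q$ to a state of $U$. The move preserves $y$, $\xi$ and $\lambda-\lambda(q)$. Hence the field at $gV$ does not vanish at $\hat gx$, and $\hat g$ takes the forward trajectory of $x$ to that of $\hat gx$. Applying this to inverse moves, we see that moves also take zeros of the field on the links to zeros. This proves coherence.

Along the flow, the height of every positive state tends to $b$. These states form finitely many classes, so after a finite time all of them have positive height. Every ray of $X$ that is not at a pole is a positive state for $z=u(V,x)$, and the lemma follows.
\end{proof}

Combining these lemmas, we obtain the result that gives this section its title.

\begin{proposition}\label{prop:prescribe}
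Let $\G$ be direct, let $X$ be a union of finitely many classes of rays, and let $u\colon X\to S^2$ satisfy conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:edge}. Suppose that on each class of nodes, either there is an axis field with $u(V,x)\in t_V$ for all rays of $X$ at these nodes, or the holonomy groups are finite. Then there are coherent collapses with $f^V_0(x)=u(V,x)$ for every $(V,x)\in X$.
\end{proposition}

\begin{proof}
Different classes of nodes can be treated separately. Suppose first that we have an axis field. Apply Lemma~\ref{lemma:helix}. Then write $x=x^\parallel+x^\perp$, with $x^\parallel\in t_V$ and $x^\perp$ orthogonal to $t_V$, and run the flow
\[
x\longmapsto\frac{x^\parallel+e^{-\tau}x^\perp}{|x^\parallel+e^{-\tau}x^\perp|}
\]
for time $\tau=1/r$. These flows are coherent and fix the equators. The image of any other point is a smooth function of $e^{-1/r}$ that tends to the pole of its hemisphere. So we obtain the required collapses.

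Now suppose that $H=H_{V_0}$ is finite for a node $V_0$ of the class. For each node $V$ of the class, let $A_V$ be the linear part of some route from $V_0$ to $V$. Then $A_{gV}^{-1}\hat gA_V\in H$ for every move. In particular, the $H$-orbit of $A_V^{-1}x$ depends only on the class of the ray $(V,x)$. Let $(V_i,x_i)$ represent those classes of $X$ at these nodes that are not pinned. By Lemma~\ref{lemma:nudge}, we may assume that the points $A_{V_i}^{-1}x_i$ have trivial stabilizers and lie in distinct orbits.

Since $H$ consists of rotations, $S^\circ$ is the complement of a finite set. Lemma~\ref{lemma:group} gives a collapse $f_r$ that commutes with $H$ and has $f_0(A_{V_i}^{-1}x_i)=A_{V_i}^{-1}u(V_i,x_i)$. The collapses $f^V_r=A_Vf_rA_V^{-1}$ are coherent, so by (i) they have the required limits on all unpinned rays. A pinned ray corresponds to a pole of a nontrivial rotation in $H$. Each $f_r$ permutes the two poles of this rotation, and by continuity it fixes them, in agreement with (ii).
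\end{proof}

\section{Softening monohedral tilings}\label{sec:proofs}

We now prove the three theorems.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $\Phi$ be an edge bending that respects $\G$. If the edge $e$ leaves $V$ in the direction $x$, let $u(V,x)$ be the direction of the half-tangent of $\Phi(e)$ at $V$. Conditions (i) and (iii) follow from Definitions~\ref{def:system} and~\ref{def:softening}.

Suppose that $(V,x)$ is pinned. Composing the isometries along a suitable closed route, we get a nontrivial rotation about the line of $e$ that maps $\Phi(e)$ onto itself. It fixes the ends of $\Phi(e)$ and preserves arc length, so it fixes $\Phi(e)$ pointwise. Hence $\Phi(e)$ lies on the line of $e$, that is, $\Phi(e)=e$. This proves (ii).

Conversely, let $u$ satisfy (i)--(iii), and let $X$ be the set of edge rays. By (iii), the vectors at $V$ span a line $t_V$, and by (i) these lines form an axis field. Proposition~\ref{prop:prescribe} gives coherent collapses with limits $u$. By (iii), Lemma~\ref{lemma:cone} applies, and the softening it produces is an edge bending with the prescribed half-tangents.
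\end{proof}

\begin{remark}
One may also let different cells at a node use different tangent lines, as is done in~\cite{DGHR25}. If $\G$ is direct and its holonomy groups are finite, the same proof shows that Theorem~\ref{thm:edge} holds for this wider notion of edge bending. Condition (iii) is then replaced by the requirement that every cell at $V$ have two edge rays with opposite vectors.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:face}]
A proper closed subgroup of $SO(3)$ is finite or has an invariant line. On each class of nodes with infinite holonomy, transport an invariant line along routes to obtain an axis field.

Take one cell from each class. For each vertex $V$ of each chosen cell $C$, select two points of $L_V(C)$. By Lemma~\ref{lemma:finite}, we can do this so that the selected rays are not pinned and belong to pairwise different classes. Assign two opposite unit vectors to each selected pair, choosing them on $t_V$ if $H_V$ is infinite. Since the rays are not pinned, this assignment extends uniquely to their classes subject to (i), and (ii) is vacuous. Now every cell has two rays with opposite vectors at each of its vertices. Proposition~\ref{prop:prescribe} and Lemma~\ref{lemma:cone} complete the proof.
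\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
Let $\Phi$ be a softening that respects $\G_G$. Suppose that the mirror of a reflection $\sigma\in G$ is disjoint from $\inter C$. Then $\sigma C\ne C$, so $\Phi(C)$ and $\sigma\Phi(C)=\Phi(\sigma C)$ have disjoint interiors. The connected set $\inter\Phi(C)$ therefore avoids the mirror, and $\Phi(C)$ lies on one side of it. If three such mirrors with independent normals pass through a vertex $V$ of $C$, then $\Phi(C)$ lies in a closed convex cone with apex $V$ that contains no line. No smooth curve in such a cone has the apex as an inner point. Thus the condition is necessary.

Assume now that the condition holds. Fix a node $V$, take it as the origin, and let $H$ be its stabilizer in $G$. The mirrors through $V$ cut space into open convex cones, called \emph{chambers}; if there is no mirror, the only chamber is $\R^3$. A nontrivial orthogonal map with a fixed point on $S^2$ is a rotation or a reflection. Hence the components of the set $S^\circ$ in Lemma~\ref{lemma:group} are the traces of the chambers on $S^2$, with finitely many points removed.

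Let $C$ be a cell at $V$, and let $K$ be the cone that it spans. Let $Q\supset\inter K$ be the open convex cone cut out by those mirrors through $V$ that are disjoint from $\inter C$. By assumption, the closure of $Q$ contains two opposite unit vectors $p$ and $-p$.

We claim that every chamber contained in $Q$ meets $L_V(C)$. A reflection whose mirror meets $\inter C$ preserves $C$, because it takes $C$ to a cell that overlaps $C$. Any two chambers in $Q$ are joined by a segment in $Q$ that crosses the mirrors one at a time, and all the mirrors that it crosses are of this kind. Therefore the stabilizer of $C$ in $H$ is transitive on the chambers in $Q$. One of these chambers meets $\inter K$, and hence all of them do. If one of them were contained in $K$, then all would be, and $K$ would contain both $p$ and $-p$. This is impossible, as $V$ is a vertex of $C$. So each of these chambers meets the boundary of $K$, which proves the claim.

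Choose chambers in $Q$ whose closures contain $p$ and $-p$, respectively. Being open, each contains infinitely many points of $L_V(C)$. Select one point in each, with target $p$ and $-p$, respectively. Do this for one cell from every $H$-orbit of cells at $V$, taking all the selected points in $S^\circ$ and in distinct orbits. Lemma~\ref{lemma:group} gives a collapse that commutes with $H$ and takes these points to their targets. Carry out this construction at one node from each $G$-orbit, and transport the collapses by $G$. The resulting family is coherent, and Lemma~\ref{lemma:cone} applies.
\end{proof}

\section{Examples}\label{sec:examples}

We close by applying the criteria to some specific tilings.

\subsection{Lattice tilings and hexagonal prisms}
Let $G$ be an orientation-preserving group of symmetries that is transitive on the cells and acts freely on the nodes. Then no ray is pinned. At one node from each orbit, take any axis and a two-coloring of the edges in which every cell sees both colors. Such a coloring exists by~\cite[Lemma 2]{AD26}. Transporting these data by $G$ gives an assignment that satisfies (i)--(iii). This recovers the case of lattice tilings noted in~\cite{DGHR24}.

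The choice of the system matters. Take the lattice tiling by regular hexagonal prisms, and add to its translation group the threefold rotation about a vertical edge. At an end of this edge, both vertical edge rays are pinned. So the axis is vertical, and these two rays get opposite colors. By (i), the three horizontal edge rays get the same color. Either the upper or the lower cells then violate (iii).

\subsection{Prisms over irregular plane tilings}
Take an edge-to-edge tiling of the plane by congruent convex polygons, periodic or not, and fill space with layers of unit-height prisms over it. A reflection of the plane is the restriction of a half-turn of space. So the direct congruences that take vertical lines to vertical lines form a transitive system, and all its holonomy groups have an invariant line. By Theorem~\ref{thm:face}, \emph{every such tiling has a monohedral softening}.

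Sometimes edge bending suffices. Arrange congruent non-square rhombi in parallel rows, letting each row lean to the left or to the right at will. Most of these tilings are not isohedral. Let $z$ be the vertical unit vector. At a node of height $k$, assign $(-1)^kz$ to the two edge rays parallel to the rows, $-(-1)^kz$ to the other two horizontal edge rays, and to each vertical edge ray its own direction. Then (iii) holds.

Any two prisms are congruent together with their vectors. They are even directly congruent, because the reflection in the middle plane of a prism preserves its vectors. Let $\G$ consist of all direct congruences that preserve the vectors. A closed route from a horizontal edge ray fixes two independent vectors, so this ray is not pinned, and (ii) holds. Theorem~\ref{thm:edge} gives a monohedral edge bending.

\subsection{A soft monotile that edge bending cannot produce}
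Cut every cube of a cubic grid into $24$ tetrahedra, each spanned by the center of the cube, the center of a face, and an edge of that face. One of them is
\[
C=\operatorname{conv}\{(0,0,0),\ (0,0,1),\ (1,1,1),\ (1,-1,1)\}.
\]
Comparing edge lengths shows that the only nontrivial symmetry of $C$ is the reflection $\sigma$ that exchanges the last two vertices.

Suppose that there is a monohedral edge bending, with mirror images allowed, and let $t$ be its axis at the origin. For each of the $24$ rotations $R$ of the cube, one of the two congruences $R$ and $R\sigma$ from $C$ to $RC$ must preserve $t$. Hence $R^{-1}t\in\{t,\sigma t\}$. The stabilizer of $t$ then has index at most two in the rotation group of the cube. So it contains the rotation group of a regular tetrahedron, which has no invariant line. Therefore \emph{this tiling has no monohedral edge bending}. On the other hand, its orientation-preserving symmetries are transitive on the cells, so it has a monohedral softening by Theorem~\ref{thm:mirror}.

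\subsection{A monotile that cannot be softened}
Cut the cube $[0,1]^3$ into three congruent parts by the half-planes that are bounded by the line of the diagonal from $o=(0,0,0)$ to $d=(1,1,1)$ and pass through $(1,\frac13,0)$, $(0,1,\frac13)$ and $(\frac13,0,1)$. Repeated reflections in the faces of the cube give a face-to-face tiling of space. The group $G$ generated by these reflections and the cyclic permutation of the coordinates is transitive on its cells. One cell is
\[
C=\operatorname{conv}\bigl\{o,\ d,\ (1,\tfrac13,0),\ (1,1,0),\ (0,1,0),\ (0,1,\tfrac13)\bigr\}.
\]
The only two vertices at distance $\sqrt3$ are $o$ and $d$. The squared distances of the other four vertices are $\frac{10}9,2,1,\frac{10}9$ from $o$, and $\frac{13}9,1,2,\frac{13}9$ from $d$. A symmetry of $C$ must therefore fix $o$, $d$, $(1,1,0)$ and $(0,1,0)$, so it is the identity. Hence $\G_G$ is the only transitive congruence system. The three coordinate planes are mirrors through $o$ that avoid $\inter C$. By Theorem~\ref{thm:mirror}, \emph{this tiling has no monohedral softening at all}, although it can be softened by Theorem~\ref{thm:AD}.

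\subsection{Limitations of the method}
Two cases are not decided by our results. The first is edge bending for systems that contain orientation-reversing congruences. Conditions (i) and (iii) remain necessary, but such congruences change the handedness of the helices, so Lemma~\ref{lemma:helix} does not apply. The second is a direct system with a holonomy group that is dense in $SO(3)$. Theorem~\ref{thm:edge} rules out an edge bending for such a system, and we do not know when some other softening exists.

\begin{thebibliography}{9}

\bibitem{AD26}
G.~Ambrus and D.~Dancs\'o,
\emph{Softening locally polyhedral tilings},
arXiv:2604.18545, 2026.

\bibitem{Domokos26}
G.~Domokos,
\emph{Soft cells, tubular tilings and the hidden phases in binary mixtures},
arXiv:2607.06810, 2026.

\bibitem{DGHR24}
G.~Domokos, A.~Goriely, \'A.~G.~Horv\'ath and K.~Reg\H{o}s,
\emph{Soft cells and the geometry of seashells},
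PNAS Nexus \textbf{3} (2024), pgae311; arXiv:2402.04190.

\bibitem{DGHR25}
G.~Domokos, A.~Goriely, \'A.~G.~Horv\'ath and K.~Reg\H{o}s,
\emph{Soft cells, Kelvin's foam and the minimal surfaces of Schwarz},
arXiv:2412.04491, 2024.

\bibitem{Engel81}
P.~Engel,
\emph{\"Uber Wirkungsbereichsteilungen von kubischer Symmetrie},
Z.~Kristallogr. \textbf{154} (1981), 199--215.

\bibitem{GS87}
B.~Gr\"unbaum and G.~C.~Shephard,
\emph{Tilings and Patterns},
W.~H.~Freeman, New York, 1987.

\bibitem{Kocsis26}
K.~Kocsis,
\emph{Prismatic soft cubes},
arXiv:2608.00002, 2026.

\end{thebibliography}

\end{document}
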